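\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mC}{\mathcal{C}}
\newcommand{\Rel}{\mathbf{Rel}}
\newcommand{\Pos}{\mathbf{Pos}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ox}{\otimes}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\gr}[1]{\widehat{#1}}
\newcommand{\BB}{\mathbb{B}}

\title{From oplax cartesian categories to relations:\\
functorial completeness for genuine functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oplax cartesian categories are complete with respect to mappings into $\Rel$ that
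preserve identities only laxly. Fritz, Gadducci, Trotta and Corradini, who proved
this, left open the case of genuine functors. We settle it in three steps.
First, we isolate a modular law that is necessary for such completeness and may
fail. We prove it sufficient for all locally small oplax cartesian categories with
refinements, a class containing bicategories of relations, cartesian restriction
categories and term graphs. Second, on an arbitrary small oplax cartesian category,
we show that genuine colax cartesian functors into $\Rel$ validate the same
inequalities as strong gs-monoidal ones, and we give a sound and complete calculus
for these inequalities. Finally, we prove that no finite set of first-order axioms
characterises the complete categories.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An \emph{oplax cartesian category} is a preorder-enriched symmetric monoidal
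category whose objects can be duplicated and discharged, both operations being
oplax natural. The notion was introduced by Fritz, Gadducci, Trotta and
Corradini~\cite{FGTC} as an ordered version of gs-monoidal
categories~\cite{CG99}, and~\cite{CGT} places it among the other categorical
accounts of relations. Its guiding example is the category $\Rel$ of sets and
relations. The axioms mention neither converses nor intersections, which suits
the semantics of partial and nondeterministic operations~\cite{CG02,CGKK}.

The link with $\Rel$ is made precise in~\cite[Theorem~6.6]{FGTC}: in a locally
small oplax cartesian category, $f\le g$ holds exactly when $F(f)\subseteq F(g)$
for all colax cartesian \emph{lax-on-identities} functors $F$ into $\Rel$. These
mappings satisfy only $\id\subseteq F(\id)$, and the concluding section
of~\cite{FGTC} proposes to replace them by genuine functors.

Completeness for genuine functors is known in special situations. For free
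categories it goes back to the canonical databases of Chandra and
Merlin~\cite{CM}; see~\cite{BSS} for a diagrammatic account and~\cite{CGKK} for
inequational deduction on term graphs. For bicategories of
relations~\cite{CW,BPS} it follows from the representation theory of
allegories~\cite{FS}, which relies on converses and intersections. We know of no
earlier criterion for oplax cartesian categories in general.

In this work we determine when genuine functors suffice. They do not always, and
the first obstruction is a single implication, which we call \emph{modularity}.
We prove that it is the only obstruction as soon as inequalities between marginals
can be lifted, a property that we call \emph{having refinements}
(Theorem~\ref{thm:genuine}). The two conditions hold in the situations above and
in cartesian restriction categories, and they involve no structure beyond that of
an oplax cartesian category.

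We then drop both conditions. For every small oplax cartesian category we give a
calculus deriving exactly the inequalities valid under genuine colax cartesian
functors into $\Rel$. Strong gs-monoidal functors, which are relational models in
the usual sense, turn out to validate the same inequalities
(Theorem~\ref{thm:calculus}). This characterises the complete categories
(Corollary~\ref{cor:char}).

Finally, we show that this characterisation cannot be reduced to finitely many
first-order axioms (Theorem~\ref{thm:nfa}). In particular, modularity alone is
not sufficient.

Several of our tools are classical. Theorem~\ref{thm:genuine} uses
J\'onsson--Tarski duality~\cite{JT}, in the spirit of Joyal's polyadic
spaces~\cite{vGM}. The model built for Theorem~\ref{thm:calculus} is a form of the
chase~\cite{MMS}, and the forcing relation in its proof is an ordered variant of
almost sure equality~\cite{CJ,Fritz}. Theorem~\ref{thm:nfa} follows the
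ultraproduct method of algebraic logic~\cite{HH}. Its closest precedents concern
ordered monoids~\cite{Hirsch} and domain algebras~\cite{HM}. Those signatures
have no tensor product, whereas here a single arrow can combine arbitrarily many
others, and we use a different family of counterexamples.

\subsubsection*{Overview}
Section~\ref{sec:back} fixes the terminology and states the problem.
Section~\ref{sec:mod} introduces modularity and refinements.
Section~\ref{sec:compl} proves the two completeness theorems, and
Section~\ref{sec:nfa} rules out a finite axiomatisation.
Section~\ref{sec:concl} lists some remaining questions.

\section{Background on oplax cartesian categories}\label{sec:back}

We follow the terminology of~\cite{FGTC} and, as is done there, treat monoidal
categories as strict. The symmetry is denoted by $\gamma$.

\begin{definition}
A \textbf{gs-monoidal category} is a symmetric monoidal category in which each
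object $X$ carries a commutative comonoid $\nabla_X\colon X\to X\ox X$,
$!_X\colon X\to I$, compatibly with $\ox$ and $I$. It is \textbf{oplax cartesian}
if its hom-sets carry preorders making composition and $\ox$ monotone, and every
$k\colon X\to Y$ satisfies
\[
\nabla_Yk\le (k\ox k)\nabla_X,\qquad !_Yk\le{}!_X .
\]
\end{definition}

Identifying $f$ and $g$ whenever $f\le g\le f$ gives again an oplax cartesian
category, with the same monotone functors into $\Rel$. We therefore assume that
hom-sets are posets; for preorders, our conditions are read in this quotient.

We call $k$ a \textbf{map} if both inequalities above are equalities. Maps form a
cartesian monoidal subcategory~\cite[Propositions~2.10 and~2.11]{FGTC}, with
projections $\pi_1=\id\ox{!}$ and $\pi_2={!}\ox\id$. For arbitrary arrows we put
\[
\pr{k,l}:=(k\ox l)\nabla,\qquad \gr k:=\pr{\id,k},
\]
and call $\gr k$ the \textbf{graph} of $k$. Then $\gr{\id}=\nabla$,
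$\pi_1\gr k\le\id$, $\pi_2\gr k=k$ and $(\id\ox l)\gr k=\gr{lk}$. When the
projections of a product are named, say $x,y,z$, subscripts denote marginals, as
in $p_{zx}:=\pr{z,x}p$.

\begin{definition}
A \textbf{colax cartesian functor} between oplax cartesian categories is a
monotone lax symmetric monoidal functor $(F,\psi,\psi_0)$ with
$F(\nabla)\le\psi\nabla$ and $F(!)\le\psi_0\,!$. A \textbf{model} of $\mC$ is a
monotone strong symmetric monoidal functor $\mC\to\Rel$ for which both are
equalities.
\end{definition}

All functors in this paper preserve identities. Let $\Pos$ be the cartesian
category of posets, with monotone functions ordered pointwise. For a colax
cartesian $P\colon\mC\to\Pos$ we write $kp$ for $P(k)(p)$ and $\pr{p,q}$ for
$\psi(p,q)$. Naturality, unitality and the two inequalities give
\begin{equation}\label{eq:laws}
(k\ox l)\pr{p,q}=\pr{kp,lq},\quad \pr{k,l}p\le\pr{kp,lp},\quad
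\pi_1\pr{p,q}\le p,\quad r\le\pr{\pi_1r,\pi_2r}.
\end{equation}

\begin{example}
Each hom-functor $\mC(A,-)$ is colax cartesian, with $\psi$ the pairing of arrows
and $\psi_0={!_A}$~\cite[proof of Theorem~6.3]{FGTC}. Hence a colax cartesian
$F\colon\mC\to\Rel$ yields a colax cartesian
$P_F:=\Rel(1,F(-))\colon\mC\to\Pos$. Here $P_F(X)$ is the powerset of $F(X)$,
arrows act by direct image, and $\pr{-,-}$ preserves unions in each argument.
\end{example}

\begin{remark}
We use only the lax monoidal half of~\cite[Theorem~6.3]{FGTC}. Its oplax half
needs a totality assumption. Indeed, if $(F,\phi,\phi_0)$ is an oplax monoidal
functor into a cartesian category and $s\colon I\to I$, then naturality and
counitality of $\phi_{I,I}$ give $F(s)=F(\id\ox s)=\id$. Such functors cannot
separate the two scalars of $\Rel$.
\end{remark}

\begin{definition}
An oplax cartesian category $\mC$ is \textbf{relationally complete} if $f\le g$
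whenever $F(f)\subseteq F(g)$ for every colax cartesian functor
$F\colon\mC\to\Rel$.
\end{definition}

The problem left open in~\cite{FGTC} concerns this property. It may fail for a
reason that does not involve the monoidal structure of $F$.

\begin{example}
In $\Pos$, let $e(i)=\max(i-1,0)$ on the chain $0<1<2$. Then $e\le\id$ and
$e\not\le ee$. For a monotone functor $F$ into $\Rel$, the relation $F(e)$ is
contained in the identity, so $F(e)=F(ee)$. Thus $\Pos$ is not relationally
complete.
\end{example}

\section{Modularity and refinements}\label{sec:mod}

We state our two conditions for functors into $\Pos$. This lets us treat the
hom-functors and the functors $P_F$ at once.

\begin{definition}
A colax cartesian functor $P\colon\mC\to\Pos$
\begin{enumerate}
\item is \textbf{modular} if for all $k\colon X\to Y$, $h\in P(X)$ and
$p\in P(X\ox Y)$
\begin{equation}\tag{M}
p\le\gr k\,h\quad\Longrightarrow\quad p\le\gr k\,\pi_1p;
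\end{equation}
\item \textbf{has refinements} if for all $p\in P(X)$ and $q\in P(X\ox Y)$
\begin{equation}\tag{R}
p\le\pi_1q\quad\Longrightarrow\quad p=\pi_1q'\ \text{ for some } q'\le q.
\end{equation}
\end{enumerate}
The category $\mC$ is modular, or has refinements, if this holds for all its
hom-functors.
\end{definition}

By symmetry, (R) applies to any marginal. The next result is where preservation
of identities plays its role.

\begin{proposition}\label{prop:PF}
For every colax cartesian $F\colon\mC\to\Rel$, the functor $P_F$ is modular and
has refinements.
\end{proposition}
\begin{proof}
We first show that $F(\pi_1)$ is a function. Let $t\in F(X\ox Y)$.
By~\eqref{eq:laws} we have $\{t\}\subseteq\pr{\pi_1\{t\},\pi_2\{t\}}$, so
$t\in\pr{\{x\},\{y\}}$ for some $y$ and some $x\in\pi_1\{t\}$. Then
$\pi_1\{t\}\subseteq\pi_1\pr{\{x\},\{y\}}\subseteq\{x\}$, whence
$\pi_1\{t\}=\{x\}$.

For (R), take $q'=\{t\in q\mid\pi_1\{t\}\subseteq p\}$. For (M), let
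$t\in p\subseteq\gr kh$, say $t\in\gr k\{x\}$. From $\pi_1\gr k\le\id$ we get
$\pi_1\{t\}\subseteq\{x\}$, and hence $\pi_1\{t\}=\{x\}$. So $x\in\pi_1p$ and
$t\in\gr k\pi_1p$.
\end{proof}

\begin{corollary}\label{cor:nec}
Every relationally complete category is modular.
\end{corollary}
\begin{proof}
Let $p\le\gr kh$ be arrows with source $A$, and let $F$ be colax cartesian.
Applying (M) in $P_F$ to $p\{a\}\subseteq\gr kh\{a\}$, for each $a\in F(A)$, gives
$F(p)\subseteq F(\gr k\pi_1p)$. So $p\le\gr k\pi_1p$ by completeness.
\end{proof}

\begin{example}\label{ex:tests}
For $q\colon A\to X$ and $e\colon A\ox X\to I$, let $q|_e:=\pr{e,\pi_2}\gr q$, so
that $q|_e\le q$. Suppose that $p\le q$ always implies $p=q|_e$ for some $e$. In
other words, the order is the conditional preorder of~\cite{DRSS}. Then (R) holds
because $(\pi_1q)|_e=\pi_1(q|_{e(\id\ox\pi_1)})$. For (M), let $p=(\gr kh)|_e$.
In this arrow the output of $k$ is duplicated and one copy is sent to $e$.
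Replacing that occurrence of $\nabla k$ by $\pr{k,k}$ produces $\gr k\pi_1p$.
Cartesian restriction categories and bicategories of relations, with their usual
orders, are of this kind~\cite{DRSS}.
\end{example}

\begin{example}\label{ex:cond}
Suppose that $\mC$ has \emph{conditionals}~\cite{Fritz,DRSS}: for each
$q\colon A\to X\ox Y$ with marginal $r=\pi_1q$ there is $c\colon A\ox X\to Y$ with
$\gr q=\gr c\,\gr r$. If $\mC$ is modular, then it has refinements. Indeed, let
$p\le r$. Discharging $Y$ gives $\gr r=\gr{!c}\,\gr r$. Thus
$\gr p\le\gr{!c}\,\gr r$, and (M) gives $\gr p=\gr{!c}\,\gr p$. The arrow
$q'=(!_A\ox\id)\gr c\,\gr p$ therefore satisfies $q'\le q$ and $\pi_1q'=p$.
\end{example}

\begin{example}
Order term graphs by letting $p\le q$ when some homomorphism $q\to p$ preserves
inputs and outputs. This category is relationally complete, since $p$ itself is a
model~\cite{CM}, and so it is modular. It also has refinements: a homomorphism
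$\pi_1q\to p$ sends the remaining outputs of $q$ to nodes of $p$, and listing these
as further outputs gives $q'$.
\end{example}

\begin{example}\label{ex:bicat}
In a cartesian bicategory~\cite{CW}, $\nabla$ has a right adjoint $\nabla^*$, and
$\nabla^*=\pi_2\nabla\nabla^*\le\pi_2$. Hence $p=(\nabla^*\ox\id)(\id\ox\nabla)$
satisfies $p\le\nabla\pi_2$, and (M) gives $p\le\nabla\pi_1p=\nabla\nabla^*$. This
is the nontrivial half of the Frobenius law. By Example~\ref{ex:tests}, a
cartesian bicategory is thus modular if and only if it is a bicategory of
relations. We borrow the name from the modular law of allegories, which such
bicategories satisfy.
\end{example}

\section{On functorial completeness for genuine functors}\label{sec:compl}

We first prove the converse of Corollary~\ref{cor:nec} in the presence of
refinements, and then turn to arbitrary small categories.

\subsection{Completeness for modular categories}

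An \emph{operator} is a function $o\colon\BB_1\times\dots\times\BB_m\to\BB$
between Boolean algebras, with $m\ge0$, that preserves finite joins in each
argument. Its \emph{dual} is the relation between ultrafilters that relates
$(\xi_1,\dots,\xi_m)$ to $\eta$ when $o(\xi_1\times\dots\times\xi_m)\subseteq\eta$.
The following is essentially in~\cite{JT}.

\begin{lemma}\label{lem:JT}
Passing to duals preserves identities and turns substitution of one operator into
an argument of another into composition of relations. It preserves and reflects
the order of unary operators.
\end{lemma}
\begin{proof}
Identities are preserved because ultrafilters are maximal. For substitution one
inclusion is immediate. For the other, suppose that
$o(o'(\vec\xi\,),\vec\zeta\,)\subseteq\eta$. The elements $T$ with
$o(T,\vec V)\notin\eta$ for some $\vec V\in\vec\zeta$ form an ideal, which is
disjoint from the downward directed set $o'(\vec\xi\,)$. An ultrafilter containing
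that set and missing the ideal is the required intermediate point. Finally, the
order is clearly preserved. Substituting a constant $U$ shows that $o(U)\in\eta$
if and only if the dual relates some ultrafilter containing $U$ to $\eta$, so the
order is also reflected.
\end{proof}

\begin{theorem}[completeness for genuine functors]\label{thm:genuine}
Let $\mC$ be a locally small oplax cartesian category with refinements. Then $\mC$
is relationally complete if and only if it is modular.
\end{theorem}
\begin{proof}
One direction is Corollary~\ref{cor:nec}. Assume that $\mC$ is modular and fix
$f\colon A\to B$. We construct a colax cartesian $F\colon\mC\to\Rel$ such that
$F(f)\subseteq F(g)$ implies $f\le g$. Put
\[
Q(X):=\{p\colon A\to B\ox X\mid\pi_1p=f\},
\]
and let $D(X)$ be the lattice of down-closed subsets of $Q(X)$. The projection to
the factor $B$ is named $b$, and those to $X,Y,Z$ are named $x,y,z$. For
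$k\colon X\to Y$ write $k\star p:=(\id_B\ox k)p$, and note that
$(k\star p)_b\le p_b$.

\emph{Operations on down-sets.} For $U\in D(X)$ and $V\in D(Y)$ define
\begin{align*}
kU&:=\{q\in Q(Y)\mid q\le k\star p\text{ for some }p\in U\},\\
U\ox V&:=\{q\in Q(X\ox Y)\mid q_{bx}\in U,\ q_{by}\in V\}.
\end{align*}
These operations preserve unions in each argument, $kU$ is monotone in $k$, and
$\id\,U=U$. Clearly $l(kU)\subseteq(lk)U$. Conversely, if $q\le l\star(k\star p)$
with $q\in Q(Z)$ and $p\in U$, then $f=q_b\le(k\star p)_b\le f$. So
$k\star p\in kU$ and $q\in l(kU)$. By inspection of marginals, $\ox$ is
associative and symmetric with unit $Q(I)=\{f\}$, and $\nabla U\subseteq U\ox U$.
We claim that, for $V\in D(Z)$,
\begin{equation}\label{eq:nat}
(k\ox\id)(U\ox V)=kU\ox V .
\end{equation}
The inclusion from left to right follows by taking marginals. For the other, let
$q\in kU\ox V$, with $q_{by}\le k\star p$ and $p\in U$. Put $r=\pr{p,q_z}$ and
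$j=\gr{kx}\,r$, an arrow with coordinates $b,x,z,y$. Then
\[
j_{byz}=\pr{k\star p,q_z}\ge\pr{q_{by},q_z}\ge q .
\]
By (R) there is $j'\le j$ with $j'_{byz}=q$. The arrow $r'=j'_{bxz}$ satisfies
$r'_{bx}\le p$ and $r'_{bz}=q_{bz}$, so $r'\in U\ox V$. By (M) we have
$j'\le\gr{kx}\,r'$, and therefore $q\le(k\ox\id)\star r'$. This
proves~\eqref{eq:nat}. By symmetry and functoriality,
$(k\ox l)(U\ox V)=kU\ox lV$ for all $k$ and $l$.

\emph{Passing to Boolean algebras.} Write $U\sqsubseteq U'$ if every element of
$U$ lies above some element of $U'$. This says that $U\subseteq\neg\neg U'$ in the
Heyting algebra $D(X)$. The poset reflection of $(D(X),\sqsubseteq)$ is thus a
Boolean algebra $\BB(X)$, whose joins and finite meets are induced by unions and
intersections. We show that both operations respect $\sqsubseteq$. Assume
$U\sqsubseteq U'$.

Let $q\in kU$, say $q\le k\star p$ with $p\in U$, and put $j=\gr{kx}\,p$. Since
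$j_{by}=k\star p$, (R) gives $j'\le j$ with $j'_{by}=q$. Then $j'_{bx}\le p$ and
$j'_b=f$, so $j'_{bx}\in U$. Choose $p'\in U'$ below $j'_{bx}$ and, by (R) again,
$j''\le j'$ with $j''_{bx}=p'$. By (M) we have $j''\le\gr{kx}\,p'$. Hence
$j''_{by}$ is an element of $Q(Y)$ below both $k\star p'$ and $q$. This shows
$kU\sqsubseteq kU'$.

Next let $q\in U\ox V$. Choose $p'\in U'$ below $q_{bx}$, and $q'\le q$ with
$q'_{bx}=p'$. Then $q'\in U'\ox V$, so $U\ox V\sqsubseteq U'\ox V$. The second
argument is symmetric.

\emph{Duality.} Our operations now induce operators on the algebras $\BB(X)$,
which satisfy the same laws. Let $F(X)$ be the set of ultrafilters of $\BB(X)$,
and let $F(k)$, $\psi$ and $\psi_0$ be the duals of $k(-)$, $\ox$ and the constant
$Q(I)$. By Lemma~\ref{lem:JT}, $F$ is a monotone lax symmetric monoidal functor
into $\Rel$. As $F(I)$ is a singleton and $\psi_0\,!$ is the full relation,
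$F(!)\subseteq\psi_0\,!$. If $F(\nabla)$ relates $\xi$ to $\eta$ and $U,V\in\xi$,
then $U\ox V\ge\nabla(U\wedge V)\in\eta$. Thus $F(\nabla)\subseteq\psi\nabla$, and
$F$ is colax cartesian.

\emph{Separation.} Suppose that $F(f)\subseteq F(g)$, and let $U$ be the down-set
generated by $\pr{f,\id_A}\in Q(A)$. By Lemma~\ref{lem:JT}, $fU\sqsubseteq gU$.
Since $\nabla f\le\pr{f,f}$, we have $\nabla f\in fU$. So there is $q\in Q(B)$
with $q\le\nabla f$ and $q\le\pr{f,g}$. Applying (M) to
$\gamma q\le\nabla f=\gr{\id}\,f$ gives $\gamma q\le\nabla\pi_2q$, whence
$\pi_1q\le\pi_2q$. We conclude that $f=\pi_1q\le\pi_2q\le g$.
\end{proof}

Together with Corollary~\ref{cor:nec} and Examples~\ref{ex:tests}--\ref{ex:bicat},
this gives the following.

\begin{corollary}
Let $\mC$ be a locally small oplax cartesian category.
\begin{enumerate}
\item If its order is the conditional preorder, then it is relationally complete.
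\item If it has conditionals, then it is relationally complete if and only if it
is modular.
\item If it is a cartesian bicategory, then it is relationally complete if and
only if it is a bicategory of relations.
\end{enumerate}
\end{corollary}

\subsection{Completeness for arbitrary small categories}

A colax cartesian functor into $\Rel$ need not be a model. For instance, the
orbits of a group of automorphisms of a model form such a functor, and an orbit
of pairs is in general not determined by a pair of orbits. We now show that the
two classes validate the same inequalities, and we describe these syntactically.

A \textbf{constraint} on an object $W$ is an expression $a\lhd k$, where
$a,k\colon W\to X$ and $a$ is a map. It is meant to say that $a(w)$ is one of the
values of $k$ at $w$. For a set $\Phi$ of constraints on $W$, let $\overline\Phi$
be its closure under the following rules, in which $a$ and $b$ range over maps.
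\begin{enumerate}
\item[(D1)] $a\lhd a$.
\item[(D2)] From $a\lhd k$ and $k\le l$ infer $a\lhd l$.
\item[(D3)] From $a\lhd k$ and $b\lhd la$ infer $b\lhd lk$.
\item[(D4)] From $a\lhd k$ and $b\lhd l$ infer $\pr{a,b}\lhd\pr{k,l}$.
\item[(D5)] From $a\lhd b$ infer $b\lhd a$.
\end{enumerate}
Precomposing both sides of each constraint with a map $m\colon W'\to W$ gives a
set $\Phi m$ of constraints on $W'$. The rules are stable under this operation,
so $\overline\Phi m\subseteq\overline{\Phi m}$.

\begin{definition}
Let $k\colon W\to Y$ and $l\colon Y\to Z$, and suppose that $c\lhd lk$ belongs to
$\overline\Phi$. The associated \textbf{witness step} leads from $(W,\Phi)$ to
\[
\bigl(W\ox Y,\ \Phi\pi_1\cup\{\pi_2\lhd k\pi_1,\ c\pi_1\lhd l\pi_2\}\bigr).
\]
For $f,g\colon A\to B$ we write $f\vdash g$ if finitely many witness steps lead
from $(A\ox B,\{y\lhd fx\})$ to some $(W,\Phi)$ with $y\lhd gx$ in
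$\overline\Phi$. Here $x$ and $y$ denote the projections to the initial factors
$A$ and $B$.
\end{definition}

Given a colax cartesian $P\colon\mC\to\Pos$, we say that $h\in P(W)$
\textbf{forces} $a\lhd k$ if $\gr ah\le\gr kh$.

\begin{lemma}\label{lem:force}
Let $P$ be modular, $m\colon W'\to W$ a map, $h\in P(W)$ and $h'\in P(W')$.
\begin{enumerate}
\item If $h$ forces $a\lhd k$ and $mh'\le h$, then $h'$ forces $am\lhd km$.
\item If $h'$ forces $am\lhd km$, then $mh'$ forces $a\lhd k$.
\item The element $\gr kh$ forces $\pi_2\lhd k\pi_1$. If $k$ is a map, it also
forces $k\pi_1\lhd\pi_2$.
\item The constraints forced by $h$ are closed under (D1)--(D5).
\end{enumerate}
\end{lemma}
\begin{proof}
1. Put $p=\pr{\id,m,am}h'$. By~\eqref{eq:laws},
\[
p\le\pr{h',\gr amh'}\le\pr{h',\gr kh}=\gr{k\pi_2}\pr{h',h}.
\]
Hence (M) gives $p\le\gr{k\pi_2}\pr{\id,m}h'=\pr{\id,m,km}h'$, and it remains to
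discharge the middle coordinate.

2. Apply $m\ox\id$ to both sides, and use $(m\ox\id)\gr{km}=\gr km$.

3. We have $\gr{\pi_2}\,\gr k=\pr{\id,\nabla k}\le\pr{\id,k,k}=\gr{k\pi_1}\,\gr k$,
with equality when $k$ is a map.

4. Rules (D1) and (D2) are immediate. For (D3),
\[
\gr bh\le\gr{la}\,h=(\id\ox l)\gr ah\le(\id\ox l)\gr kh=\gr{lk}\,h .
\]
For (D4), apply $\gr a\ox\id$ to $\gr bh\le\gr lh$, and $\gr{l\pi_1}$ to
$\gr ah\le\gr kh$. This gives $\pr{\id,a,b}h\le\pr{\id,a,l}h\le\pr{\id,k,l}h$.
For (D5), assume $\gr ah\le\gr bh$. By item~3, $\gr bh$ forces $b\pi_1\lhd\pi_2$,
and item~1 with $m=\gr a$ shows that $h$ forces $b\lhd a$.
\end{proof}

\begin{proposition}\label{prop:sound}
If $P$ is modular and has refinements, then $f\vdash g$ implies $P(f)\le P(g)$.
\end{proposition}
\begin{proof}
Suppose that $h\in P(W)$ forces $\Phi$, and consider a witness step for
$c\lhd lk$. We claim that some $h'\in P(W\ox Y)$ with $\pi_1h'=h$ forces the
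resulting set of constraints. Put
\[
q=\pr{\id,\pr{l,\id}k}\,h\in P(W\ox Z\ox Y),
\]
and name the three projections $w,z,u$. By Lemma~\ref{lem:force}(4), $h$ forces
$c\lhd lk$, which says that $\gr ch\le q_{wz}$. By (R) there is $q'\le q$ with
$q'_{wz}=\gr ch$. Moreover $q'_{wu}\le\gr kh$ and $q'_{uz}\le\gr l\,kh$. By
items~3 and~1 of the lemma, $q'$ forces
\[
cw\lhd z,\qquad u\lhd kw,\qquad z\lhd lu,
\]
and so it forces $cw\lhd lu$ by (D3). By item~2, $h'=q'_{wu}$ forces the two new
constraints. Since $\pi_1h'=h$, it forces $\Phi\pi_1$ by item~1. This proves the
claim.

Now let $p\in P(A)$. The element $\gr fp$ forces $y\lhd fx$. Following the
derivation of $f\vdash g$, we obtain an element $h$ with $h_{xy}=\gr fp$ that
forces $y\lhd gx$. Applying $\pi_2$ to $\gr yh\le\gr{gx}\,h$ gives
$fp=h_y\le gh_x\le gp$.
\end{proof}

\begin{theorem}[completeness of the calculus]\label{thm:calculus}
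Let $\mC$ be a small oplax cartesian category and $f,g\colon A\to B$. The
following are equivalent.
\begin{enumerate}
\item $f\vdash g$.
\item $F(f)\subseteq F(g)$ for every colax cartesian functor $F\colon\mC\to\Rel$.
\item $M(f)\subseteq M(g)$ for every model $M$ of $\mC$.
\end{enumerate}
\end{theorem}
\begin{proof}
Propositions~\ref{prop:PF} and~\ref{prop:sound} show that 1 implies 2, and 2
implies 3 because models are colax cartesian. For the remaining implication we
build a model by performing all possible witness steps.

\emph{Contexts.} We define \emph{witnesses} $u=(\Gamma_u,c_u,k_u,l_u)$ by
recursion on a rank $1,2,\dots$, and well-order them so that lower ranks come
first. A \emph{context} is a finite set $\Gamma$ of witnesses with
$\Gamma_u\subseteq\Gamma$ for all $u\in\Gamma$. It determines the object
\[
W_\Gamma=A\ox B\ox\textstyle\bigotimes_{u\in\Gamma}Y_u,
\]
where $Y_u$ is the target of $k_u$, with projections $x$, $y$ and $y_u$. It also
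determines the set $\Phi_\Gamma$ consisting of $y\lhd fx$ and, for each
$u\in\Gamma$, of $y_u\lhd k_u\pi$ and $c_u\pi\lhd l_uy_u$, where
$\pi\colon W_\Gamma\to W_{\Gamma_u}$ is the projection. The witnesses of rank $r$
are the quadruples $(\Gamma,c,k,l)$, not already of lower rank, such that $\Gamma$
is a context of witnesses of rank less than $r$ and $c\lhd lk$ lies in
$\overline{\Phi_\Gamma}$.

Since $\mC$ is small, the contexts form a set, which is directed under inclusion.
Adjoining the elements of $\Gamma$ in increasing order exhibits
$(W_\Gamma,\Phi_\Gamma)$ as the result of finitely many witness steps. We tacitly
precompose with the projections between contexts, and say that a constraint
\emph{holds} if it belongs to $\overline{\Phi_\Gamma}$ for all large enough
$\Gamma$.

\emph{The model.} For maps $a,b$ from objects $W_\Gamma$ to $X$, let $a\sim b$ if
$a\lhd b$ holds. This is an equivalence relation by (D1), (D5) and (D3). Let
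$M(X)$ be the set of classes and, for $k\colon X\to Y$, put
\[
M(k):=\{([a],[b])\mid b\lhd ka\text{ holds}\}.
\]
By (D3) the condition is independent of the representatives, and
$M(l)M(k)\subseteq M(lk)$. Conversely, if $c\lhd lka$ lies in
$\overline{\Phi_\Gamma}$, then $u=(\Gamma,c,ka,l)$ is a witness, and both
$y_u\lhd ka$ and $c\lhd ly_u$ hold. Thus $M$ preserves composition. It is monotone
by (D2). It sends a map $m$ to the function $[a]\mapsto[ma]$, so it preserves
identities.

The set $M(I)$ is a singleton. The projections induce a function
$M(X\ox Y)\to M(X)\times M(Y)$, which is surjective by pairing and injective by
(D4). So $M$ restricts to a product-preserving functor from maps to sets. This
gives the coherence conditions and the preservation of $\nabla$ and $!$. It
remains to check naturality in arbitrary arrows, namely that
$\pr{b,b'}\lhd\pr{ka,la'}$ holds if and only if $b\lhd ka$ and $b'\lhd la'$ do.
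One direction is (D4). For the other, (D1) and (D3) give
$b\lhd\pi_1\pr{ka,la'}$, and then (D2) gives $b\lhd ka$; likewise for $b'$. Hence
$M$ is a model.

Finally, $([x],[y])\in M(f)$. If this pair lies in $M(g)$, then $y\lhd gx$ belongs
to some $\overline{\Phi_\Gamma}$, and so $f\vdash g$.
\end{proof}

\begin{corollary}\label{cor:char}
For a small oplax cartesian category $\mC$ the following are equivalent.
\begin{enumerate}
\item $\mC$ is relationally complete.
\item $f\le g$ whenever $M(f)\subseteq M(g)$ for every model $M$.
\item $f\vdash g$ implies $f\le g$.
\item There is a strong gs-monoidal functor, preserving and reflecting the order,
from $\mC$ to a locally small modular category with refinements.
\end{enumerate}
In particular, a small modular category with refinements is complete with respect
to strong gs-monoidal functors into $\Rel$.
\end{corollary}
\begin{proof}
The first three items are equivalent by Theorem~\ref{thm:calculus}. Under item~2,
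choosing one model for each pair $f\not\le g$ gives a functor as in item~4 into a
power of $\Rel$. Conversely, item~4 implies item~1 by composing with the functors
of Theorem~\ref{thm:genuine}.
\end{proof}

\section{Relational completeness is not finitely axiomatisable}\label{sec:nfa}

Item~3 of Corollary~\ref{cor:char} imposes one condition for each shape of
derivation. We now show that no finite list of axioms can replace it. We use the
two-sorted first-order language of objects and arrows, with symbols for source,
target, identities, composition, $\ox$, $I$, $\gamma$, $\nabla$, $!$ and $\le$.
It is convenient to work with preorders in this section. Nothing is lost, since
poset reflection commutes with ultraproducts.

\subsection{A family of term graph categories}

Fix $n\ge3$, and consider sorts $X_0,\dots,X_n$ with generators
\begin{gather*}
k_i\colon I\to X_i\quad(0\le i\le n),\qquad
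v_i\colon X_{i+1}\to X_i\quad(0\le i<n),\\
u\colon X_n\ox X_0\to I,\qquad w\colon X_1\ox\dots\ox X_n\to I .
\end{gather*}
A \emph{structure} $G$ consists of sorted nodes and a set of atoms of the forms
$k_i(a)$, $v_i(a',a)$, $u(a,b)$ and $w(a_1,\dots,a_n)$. We call $k_i(a)$ and
$v_i(a',a)$ \emph{producers} of $a$.

The arrows of the free gs-monoidal category on these generators are the
\emph{term graphs}~\cite{CG99,FL}. These are finite acyclic hypergraphs with lists
of input and output nodes, in which each node is either an input or the output of
a generator, in exactly one way. We regard a term graph as a structure; no node
then has two producers. Each structure $G$ determines a strong gs-monoidal functor
$t\mapsto t^G$ into $\Rel$, and up to isomorphism all such functors arise in this
way. The relation $t^G$ consists of the images of the input and output lists of
$t$ under homomorphisms $t\to G$.

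A \emph{path} is a sequence $a_p,\dots,a_q$ with $v_i(a_{i+1},a_i)$ for
$p\le i<q$. It is a \emph{chain} if $p=0$ and $q=n$. A node $a$ is \emph{marked}
if $k_i(a)$ holds for its sort, and a $w$-atom is \emph{full} if all its $n$ nodes
are marked. Consider the following conditions on a structure.
\begin{enumerate}
\item[(A)] If $k_i(a)$ and $i<n$, then $k_{i+1}(a')$ and $v_i(a',a)$ for some $a'$.
\item[(B)] If $a_0,\dots,a_n$ is a chain, then $u(a_n,a_0)$.
\item[(C)] If $a_0,\dots,a_n$ is a chain, $u(a_n,b)$ and $k_0(b)$, then
$w(a_1,\dots,a_n)$.
\end{enumerate}

Given $G$, form $G^*$ as follows. For each marked node $a_i$ of sort $X_i$, adjoin
a path $a_i,a_{i+1},\dots,a_n$ in which $a_{i+1},\dots,a_n$ are \emph{new} marked
nodes. Then add the atoms required by (B), and then those required by (C). The
structure $G^*$ satisfies (A)--(C), and every homomorphism from $G$ to a structure
satisfying (A)--(C) extends to $G^*$. Calling the nodes of $G$ \emph{old}, we
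have:
\begin{enumerate}
\item[($*$)] a $k$- or $v$-atom of $G^*$ whose first argument is old belongs to
$G$, and each new node is the first argument of exactly one $v$-atom.
\end{enumerate}
A $w$-atom of $G^*$ is \emph{outer} if all its nodes are new.

\begin{lemma}\label{lem:tri}
Let $s$ be a term graph. Every $w$-atom of $s^*$ belongs to $s$, or has its nodes
on a chain of $s$, or is outer.
\end{lemma}
\begin{proof}
Consider an atom added by (C), with $a_0,\dots,a_n$ and $b$ as there. If $a_n$ is
old, the chain lies in $s$ by ($*$). Otherwise $u(a_n,b)$ was added by (B), for a
chain $b=b_0,\dots,b_n=a_n$. The node $b$ is old, because it has sort $X_0$, so
$k_0(b)$ is its only producer in $s$. By ($*$), the node $b_1$ is new, and hence so
are $b_2,\dots,b_n$. The second half of ($*$) gives $a_i=b_i$ for all $i$.
\end{proof}

\begin{definition}
A homomorphism into $s^*$ is \textbf{admissible} if it sends no full atom to an
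outer atom. For parallel term graphs, $s\preceq t$ means that some admissible
homomorphism $t\to s^*$ sends the input and output lists of $t$ to those of $s$.
\end{definition}

Homomorphisms preserve full atoms, so admissibility is stable under
precomposition.

We now describe one round of applying all the inequalities $\preceq$ to a
structure $G$. For each pair $r\preceq t$, choose a homomorphism
$\phi\colon t\to r^*$ as in the definition. For each homomorphism
$\alpha\colon r\to G$, attach a fresh copy of $t$ to $G$ by identifying every
input or output node $z$ of $t$ with $\alpha\phi(z)$. The result $G^+$ contains
$G$, and
\begin{equation}\label{eq:round}
r\preceq t\quad\Longrightarrow\quad r^G\subseteq t^{G^+}.
\end{equation}
Extend each $\alpha$ to $\alpha^*\colon r^*\to G^*$. The composites
$\alpha^*\phi$ combine into a homomorphism $\rho\colon G^+\to G^*$ that is the
identity on $G$. Let $d(G)$ be the largest number of marked nodes on a path of
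$G$.

\begin{lemma}\label{lem:round}
Let $G$ be a structure. Then
\begin{enumerate}
\item $d(G^+)\le d(G)+1$;
\item if $d(G)<n$, then $\rho$ sends full atoms of $G^+$ to full atoms of $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $a_p,\dots,a_q$ be a path in $G^+$. We may assume that some $a_m$ with
$m<q$ is marked, and we take the largest such $m$. Then $a_m$ has two producers.
A node outside $G$ has only the producers that it has in its term graph, so $a_m$
lies in $G$. By ($*$), $\rho$ sends $a_p,\dots,a_m$ to a path of $G$, and sends its
marked nodes to nodes marked in $G$. So this segment has at most $d(G)$ marked
nodes, and only $a_q$ can contribute another.

2. Let $e$ be a full atom of $G^+$. Then $\rho(e)$ is full in $G^*$, and by ($*$)
it suffices to show that $\rho(e)$ belongs to $G$. This is clear if $e$ does.
Otherwise $e$ comes from an atom $e'$ of a copy of $t$, attached by means of $r$,
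$\phi$ and $\alpha$. We apply Lemma~\ref{lem:tri} to $\phi(e')$.

If $\phi(e')$ were outer, no node of $e'$ would be an input or output of $t$. The
marks on these nodes would then come from $t$, so $e'$ would be full in $t$,
against the admissibility of $\phi$. If the nodes of $\phi(e')$ lay on a chain of
$r$, the $n$ marked nodes of $\rho(e)$ would lie on a chain of $G$, against
$d(G)<n$. Hence $\phi(e')$ belongs to $r$, and $\rho(e)=\alpha\phi(e')$ belongs to
$G$.
\end{proof}

For a term graph $s$, put $s_0:=s$ and $s_{j+1}:=(s_j)^+$. Let $\bar s$ be the
pair formed by the input and output lists of $s$.

\begin{lemma}\label{lem:rounds}
If $j<n$ and $\bar s\in t^{s_j}$, then $s\preceq t$.
\end{lemma}
\begin{proof}
It suffices to find an admissible $\sigma_j\colon s_j\to s^*$ that is the identity
on $s$, and to precompose it with the given homomorphism $t\to s_j$. For $j=0$
take the inclusion. In a term graph only the last node of a path can be marked, so
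$d(s_0)\le1$, and $d(s_j)\le j+1$ by Lemma~\ref{lem:round}(1). If $j+1<n$, extend
$\sigma_j$ to $(s_j)^*$ and precompose with $\rho\colon s_{j+1}\to(s_j)^*$. The
result $\sigma_{j+1}$ is admissible by Lemma~\ref{lem:round}(2).
\end{proof}

\begin{proposition}\label{prop:Cn}
The free gs-monoidal category on the generators above, equipped with $\preceq$, is
a small oplax cartesian category $\mC_n$. It is not relationally complete.
\end{proposition}
\begin{proof}
We always have $\bar s\in s^{s_0}$. By Lemma~\ref{lem:rounds} with $j=0$, every
inequality valid in all structures therefore holds for $\preceq$. This covers
reflexivity and the two oplax inequalities. If $s\preceq t\preceq t'$,
then~\eqref{eq:round} gives
$\bar s\in s^{s_0}\subseteq t^{s_1}\subseteq (t')^{s_2}$, so $s\preceq t'$ because
$2<n$. If $s=r'r$ with $r\preceq t$ and $r'\preceq t'$, then
$\bar s\in(r')^{s_0}r^{s_0}\subseteq(t')^{s_1}t^{s_1}$, so $s\preceq t't$. The same
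argument applies to $\ox$.

Let $c$ be the term graph consisting of a chain $a_0,\dots,a_n$, with input $a_n$
and with all its nodes as outputs. Writing $+$ for the addition of atoms, and
taking $b$ to be a further node that is not an output, we have
\[
k_i\preceq v_ik_{i+1},\qquad c\preceq c+u(a_n,a_0),\qquad
c+k_0(b)+u(a_n,b)\preceq c+w(a_1,\dots,a_n).
\]
Indeed, the evident homomorphisms send no atom to an outer one. Consequently,
every model of $\mC_n$ is given by a structure satisfying (A)--(C). In such a
structure a marked node $a_0$ of sort $X_0$ starts a chain of marked nodes, by
(A). This chain satisfies $u(a_n,a_0)$ by (B), and so it carries a full atom by
(C). Thus all models validate the inequality from $s={!}\,k_0$ to
$t=w(k_1\ox\dots\ox k_n)$.

However, $s\not\preceq t$. The atom of $t$ is full, whereas every $w$-atom of
$s^*$ is outer, since $s$ has a single node and its sort is $X_0$. By
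Corollary~\ref{cor:char}, $\mC_n$ is not relationally complete.
\end{proof}

\subsection{The ultraproduct}

\begin{theorem}\label{thm:nfa}
No finite set of first-order sentences holds in exactly those small oplax
cartesian categories that are relationally complete. Moreover, there are small
modular categories that are not relationally complete.
\end{theorem}
\begin{proof}
Let $\mC$ be the ultraproduct of the categories $\mC_n$, $n\ge3$, over a
nonprincipal ultrafilter. It is a small oplax cartesian category by
\L o\'s's theorem. We claim that it is relationally complete.

Let $s=[s(n)]$ and $t=[t(n)]$ be parallel arrows with $s\not\le t$, so that
$s(n)\not\preceq t(n)$ for almost all $n$. For each $j$, let $M_j$ be the
ultraproduct of the functors determined by the structures $s(n)_j$. Ultraproducts
of sets commute with finite products and with composition of relations. Hence
$M_j\colon\mC\to\Rel$ is a strong gs-monoidal functor, though it need not be
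monotone.

The inclusions $s(n)_j\subseteq s(n)_{j+1}$ give $M_j(X)\subseteq M_{j+1}(X)$ and
$M_j(h)\subseteq M_{j+1}(h)$ for all objects $X$ and arrows $h$. The directed union
$M=\bigcup_jM_j$ is again a strong gs-monoidal functor. By~\eqref{eq:round},
$h\le h'$ implies $M_j(h)\subseteq M_{j+1}(h')$, so $M$ is monotone and is
therefore a model.

The pair $[\overline{s(n)}]$ belongs to $M_0(s)$. It belongs to no $M_j(t)$, by
Lemma~\ref{lem:rounds}, since $j<n$ for almost all $n$. Thus
$M(s)\not\subseteq M(t)$, which proves the claim.

A finite set of sentences true in all small relationally complete categories is
therefore true in $\mC$. By \L o\'s's theorem it is true in some $\mC_n$, which is
not relationally complete by Proposition~\ref{prop:Cn}. The last assertion follows
by applying this to (M), which is a first-order sentence.
\end{proof}

\section{Conclusion and future works}\label{sec:concl}

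The completeness theorem of~\cite{FGTC} does not extend to genuine functors for
all oplax cartesian categories, and we have identified those for which it does.
For locally small categories with refinements the answer is the single law (M).
For arbitrary small categories it is closure under the calculus of
Section~\ref{sec:compl}, and whenever this holds strong gs-monoidal functors
already suffice. No finite set of first-order axioms gives the same answer.

Some questions remain. Our construction of models uses smallness, and we do not
know whether the first two items of Theorem~\ref{thm:calculus} stay equivalent for
all locally small categories. It would also be useful to know which presentations
by generators and inequalities give modular categories with refinements. For
those presentations, Corollary~\ref{cor:char} makes rewriting of term graphs
complete for the relational semantics.

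\begin{thebibliography}{99}\small

\bibitem{BPS} F.~Bonchi, D.~Pavlovic, P.~Soboci\'nski.
Functorial semantics for relational theories. arXiv:1711.08699 (2017).

\bibitem{BSS} F.~Bonchi, J.~Seeber, P.~Soboci\'nski.
Graphical conjunctive queries. In: CSL 2018, LIPIcs 119 (2018).

\bibitem{CW} A.~Carboni, R.~F.~C.~Walters.
Cartesian bicategories I. J. Pure Appl. Algebra 49, 11--32 (1987).

\bibitem{CM} A.~K.~Chandra, P.~M.~Merlin.
Optimal implementation of conjunctive queries in relational data bases.
In: STOC 1977, 77--90 (1977).

\bibitem{CJ} K.~Cho, B.~Jacobs.
Disintegration and Bayesian inversion via string diagrams.
Math. Struct. Comput. Sci. 29, 938--971 (2019).

\bibitem{CGT} C.~J.~Cioffo, F.~Gadducci, D.~Trotta.
A taxonomy of categories for relations.
Log. Methods Comput. Sci. 22(2) (2026). arXiv:2502.10323.

\bibitem{CG99} A.~Corradini, F.~Gadducci.
An algebraic presentation of term graphs, via gs-monoidal categories.
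Appl. Categ. Struct. 7, 299--331 (1999).

\bibitem{CG02} A.~Corradini, F.~Gadducci.
A functorial semantics for multi-algebras and partial algebras, with applications
to syntax. Theor. Comput. Sci. 286, 293--322 (2002).

\bibitem{CGKK} A.~Corradini, F.~Gadducci, W.~Kahl, B.~K\"onig.
Inequational deduction as term graph rewriting. ENTCS 72(1), 31--44 (2007).

\bibitem{DRSS} E.~Di Lavore, M.~Rom\'an, P.~Soboci\'nski, M.~Sz\'eles.
Order in partial Markov categories. In: MFPS 2025, ENTICS 5. arXiv:2507.19424.

\bibitem{FS} P.~Freyd, A.~Scedrov.
Categories, Allegories. North-Holland (1990).

\bibitem{Fritz} T.~Fritz.
A synthetic approach to Markov kernels, conditional independence and theorems on
sufficient statistics. Adv. Math. 370, 107239 (2020).

\bibitem{FGTC} T.~Fritz, F.~Gadducci, D.~Trotta, A.~Corradini.
From gs-monoidal to oplax cartesian categories: constructions and functorial
completeness. Appl. Categ. Struct. 31 (2023). arXiv:2205.06892.

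\bibitem{FL} T.~Fritz, W.~Liang.
Free gs-monoidal categories and free Markov categories.
Appl. Categ. Struct. 31 (2023). arXiv:2204.02284.

\bibitem{vGM} S.~van Gool, J.~Marqu\`es.
On duality and model theory for polyadic spaces. arXiv:2210.01018 (2022).

\bibitem{Hirsch} R.~Hirsch.
The class of representable ordered monoids has a recursively enumerable, universal
axiomatisation but it is not finitely axiomatisable.
Log. J. IGPL 13, 159--171 (2005).

\bibitem{HH} R.~Hirsch, I.~Hodkinson.
Relation Algebras by Games. North-Holland (2002).

\bibitem{HM} R.~Hirsch, Sz.~Mikul\'as.
Axiomatizability of representable domain algebras.
J. Log. Algebr. Program. 80, 75--91 (2011).

\bibitem{JT} B.~J\'onsson, A.~Tarski.
Boolean algebras with operators, Part I. Amer. J. Math. 73, 891--939 (1951).

\bibitem{MMS} D.~Maier, A.~O.~Mendelzon, Y.~Sagiv.
Testing implications of data dependencies.
ACM Trans. Database Syst. 4, 455--469 (1979).

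\end{thebibliography}

\end{document}
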